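\documentclass[preprint,amsmath,amssymb,aps,prb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Static finite-size scaling forces activated dynamics in the two-dimensional random transverse-field Ising ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-size scaling of quantum Monte Carlo data for the two-dimensional random transverse-field Ising ferromagnet has left two possibilities open: conventional dynamics with $z=3.3(3)$, or activated dynamics with $\psi=0.50(3)$. We show that the static exponents decide between them. For the exact Hamiltonian on any finite graph, we prove an inequality that converts a large equal-time magnetic moment into an exponentially long relaxation time at a slightly weaker field. If the cluster moment scales as $L^{d-\beta/\nu}$ within the critical window, it follows that $\psi\ge d-(1+\beta)/\nu$. In two dimensions this bound is $0.45(16)$ for the Monte Carlo exponents and $0.21(2)$ for the renormalization-group ones. Whenever it is positive, the critical gap closes at least as fast as a stretched exponential, and the average autocorrelation decays no faster than a power of $\ln t$. The finite-graph inequality is unconditional. Its application to the critical point rests on the static scaling hypothesis, which we do not prove.
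\end{abstract}

\maketitle

\section{Introduction}

Quenched disorder is perfectly correlated along imaginary time, so it can change the dynamics of a quantum phase transition qualitatively. The standard example is the random transverse-field Ising ferromagnet (RTFIF),
\begin{equation}
H=-\sum_{\langle i,j\rangle}J_{ij}\hat\sigma_i^z\hat\sigma_j^z-\sum_i\Gamma_i\hat\sigma_i^x .
\label{eq:H}
\end{equation}
Here the $J_{ij}$ are independent and uniform on $[0,1]$, and the $\Gamma_i$ are independent and uniform on $[0,\Gamma]$. The version with $\Gamma_i=\Gamma$ for all $i$ is called the McCoy-Wu model. In one dimension the transition is controlled by an infinite-randomness fixed point (IRFP)~\cite{fisher}. The gap $\Delta$ of a critical system of length $L$ then obeys the activated law $\ln(1/\Delta)\sim L^\psi$, in place of the conventional $\Delta\sim L^{-z}$.

In two dimensions the evidence is numerical. The strong-disorder renormalization group (SDRG) flows to an IRFP~\cite{motrunich,kovacs}, but its rules are controlled only when the randomness is already strong. Quantum Monte Carlo (QMC) studies favor the same picture~\cite{pich,kramer}, whereas the cavity method predicts $z\approx3$~\cite{cavity}. Choi and Baek~\cite{choi} obtained $\Gamma_c=7.52(2)$, $\beta/\nu=0.93(11)$ and $\nu=1.6(3)$. Their data could be collapsed with either $z=3.3(3)$ or $\psi=0.50(3)$, and their finite-size scaling (FSS) excluded neither. Rigorous work has established decay of correlations at strong fields~\cite{ckp} and a lower bound on $\nu$~\cite{ccfs}. We know of no published proof that bounds the tunneling exponent of Eq.~\eqref{eq:H} from below for this disorder in $d\ge2$.

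\begin{table}[h]
\caption{\label{tab:exp}Earlier estimates, together with the lower bound $\psi_0=d_f-1/\nu$ derived in this work, where $d_f=d-\beta/\nu$. Errors in $\psi_0$ are added in quadrature. The third row is as quoted in Ref.~\onlinecite{choi}, and the last row as quoted in Ref.~\onlinecite{ksj}.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$d$ & Method & $d_f$ & $\nu$ & Reported $\psi$ & $\psi_0$\\\hline
1 & SDRG~\cite{fisher} & 0.809 & 2 & 1/2 & 0.309\\
2 & SDRG~\cite{motrunich} & 1.0(1) & 1.07(15) & 0.42(6) & 0.07(16)\\
2 & QMC (Lin) & 0.85 & 1.33 & 0.58 & 0.10\\
2 & SDRG~\cite{kovacs} & 1.018(15) & 1.24(2) & 0.48(2) & 0.21(2)\\
2 & QMC~\cite{choi} & 1.07(11) & 1.6(3) & 0.50(3), or $z=3.3(3)$ & 0.45(16)\\
3 & SDRG & 1.160(15) & 0.987(17) & 0.46(2) & 0.15(2)
\end{tabular}
\end{ruledtabular}
\end{table}

In this work we show that the dynamic scaling form cannot be chosen independently of the static exponents. If the magnetic moment of a critical cluster scales as $L^{d_f}$, then
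\begin{equation}
\psi\ \ge\ \psi_0\equiv d_f-\frac1\nu=d-\frac{1+\beta}{\nu}.
\label{eq:main}
\end{equation}
Theorem~\ref{th:scaling} gives the precise statement. All the central values in Table~\ref{tab:exp} have $\psi_0>0$, which is incompatible with any finite $z$.

Two earlier results are close to Eq.~\eqref{eq:main}. Kov\'acs, Shah and Juh\'asz~\cite{ksj} conjectured that the number of bare fields entering an SDRG fusion grows with the exponent $\psi+1/\nu$, and they noted that this exponent exceeds $d_f$. Their argument is heuristic and presupposes the IRFP. Lebowitz and Pfister~\cite{lp} bounded the derivative of the classical surface tension from below by the squared magnetization, and our Lemma~\ref{lem:one} is a quantum counterpart of their bound. A bound by squares is not enough here, because a conventional fixed point may spread its moment thinly over many spins. The main step is therefore to replace the second power of the correlation by the first, which we do in Lemma~\ref{lem:two} and Theorem~\ref{th:main}.

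\section{Methods}

\subsection{World-line representation}

Consider Eq.~\eqref{eq:H} on a finite graph with $N$ sites, with fixed $J_{ij}\ge0$ and $\Gamma_i>0$. The ground state $|0\rangle$ is unique and even under the global spin flip. We write $E_0$ for its energy and $\Delta>0$ for the gap above it. Let $\sigma_i(t)$ be $\hat\sigma_i^z$ at imaginary time $t$. Time-ordered ground-state expectations are denoted by $\langle\cdots\rangle$, and $\langle X;Y\rangle=\langle XY\rangle-\langle X\rangle\langle Y\rangle$.

The Suzuki-Trotter decomposition with step $\epsilon$ gives a classical Ising ferromagnet in zero field. Its couplings are $\epsilon J_{ij}$ within a time slice and $\frac12\ln\coth(\epsilon\Gamma_i)$ between slices. Its correlation functions converge to those of the $\sigma_i(t)$ when $\epsilon\to0$ and the temperature then goes to zero. The following classical results therefore apply. Subscripts $1,\dots,4$ denote space-time points.

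(a) \emph{Griffiths inequalities}~\cite{griffiths}. For products of spins $X$ and $Y$, one has $\langle X\rangle\ge0$ and $\langle X;Y\rangle\ge0$. Hence $\langle X\rangle$ is nondecreasing in each $J_{ij}$ and nonincreasing in each $\Gamma_i$.

(b) \emph{Lebowitz inequality}~\cite{leb74}:
\[
\langle\sigma_1\sigma_2\sigma_3\sigma_4\rangle\le\langle\sigma_1\sigma_2\rangle\langle\sigma_3\sigma_4\rangle+\langle\sigma_1\sigma_3\rangle\langle\sigma_2\sigma_4\rangle+\langle\sigma_1\sigma_4\rangle\langle\sigma_2\sigma_3\rangle .
\]

(c) \emph{Reflection inequality}~\cite{mms}. Applied to reflections in time, it states that $\langle\sigma_i(0)\sigma_j(t)\rangle$ is nonincreasing for $t\ge0$.

(d) \emph{Duplicate variables}~\cite{ginibre,leb77}. Take two independent copies $\sigma$ and $\sigma'$, and set $\tau=\sigma\sigma'$ at each point. Given $\tau$, the field $\sigma$ is a ferromagnet in which the coupling of a bond $ab$ is multiplied by $1+\tau_a\tau_b\ge0$. By (a), $Xf(\tau)$ has a nonnegative expectation for every product $X$ of the spins $\sigma$ and every function $f\ge0$.

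We use (d) twice. Expanding $\sigma_1\sigma_2\sigma_3\sigma_4(1-\tau_1\tau_2)(1-\tau_3\tau_4)(1\pm\tau_2\tau_3)$ gives
\begin{equation}
\langle\sigma_1\sigma_2;\sigma_3\sigma_4\rangle\ge\bigl|\langle\sigma_1\sigma_3\rangle\langle\sigma_2\sigma_4\rangle-\langle\sigma_1\sigma_4\rangle\langle\sigma_2\sigma_3\rangle\bigr| .
\label{eq:dup1}
\end{equation}
Expanding $\sigma_1\sigma_2(1-\tau_1\tau_3)(1-\tau_1\tau_4)$ gives
\begin{equation}
\langle\sigma_1\sigma_2\rangle+\langle\sigma_3\sigma_4\rangle\langle\sigma_1\sigma_2\sigma_3\sigma_4\rangle\ge\langle\sigma_1\sigma_3\rangle\langle\sigma_2\sigma_3\rangle+\langle\sigma_1\sigma_4\rangle\langle\sigma_2\sigma_4\rangle .
\label{eq:dup2}
\end{equation}

\subsection{Observables}

The two-point function and its Laplace transform are
\begin{equation}
G_{ij}(t)=\langle0|\hat\sigma_i^z e^{-|t|(H-E_0)}\hat\sigma_j^z|0\rangle,\qquad
\hat G_{ij}(\omega)=\int_0^\infty e^{-\omega t}G_{ij}(t)\,dt .
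\end{equation}
The function $G_{ij}$ is symmetric in $i$ and $j$. It is a finite sum of decaying exponentials, because $\hat\sigma_j^z|0\rangle$ is orthogonal to $|0\rangle$. This justifies all exchanges of integrals and derivatives below. We also have
\begin{equation}
e^{-2\Gamma_i|t|}\le G_{ii}(t)\le e^{-\Delta|t|}.
\label{eq:sandwich}
\end{equation}
The lower bound follows from (a) by switching off all couplings, and the upper bound from the spectral decomposition.

Our static observables are the equal-time correlation $C_{ik}=G_{ik}(0)$ and the magnetic moment
\begin{equation}
\mu_i=\sum_{k\ne i}C_{ik},\qquad \mu=\max_i\mu_i .
\end{equation}
In the world-line picture, $\mu_i$ is the mean number of other spins in the same time slice that belong to the cluster of $i$. We write $P_\Gamma$ for the disorder distribution of the RTFIF and $[\cdots]$ for the disorder average.

\section{Results}

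\subsection{Fixed couplings and fields}

We begin with the response of a single sample to one of its fields. First-order perturbation theory gives
\[
\frac{\partial G_{ij}(t)}{\partial\Gamma_k}=\int_{-\infty}^\infty\langle\sigma_i(0)\sigma_j(t);\hat\sigma_k^x(s)\rangle\,ds .
\]
Since $H-\hat\sigma_k^zH\hat\sigma_k^z=-2\Gamma_k\hat\sigma_k^x$, we also have $\sigma_k(s+\epsilon)\sigma_k(s)=1-2\epsilon\Gamma_k\hat\sigma_k^x(s)+O(\epsilon^2)$. For $s\ne0,t$, apply Eq.~\eqref{eq:dup1} to the points $(i,0)$, $(j,t)$, $(k,s)$ and $(k,s+\epsilon)$. Dividing by $\epsilon$, letting $\epsilon\to0$ and integrating over $s$, we obtain
\begin{equation}
-\Gamma_k\frac{\partial G_{ij}(t)}{\partial\Gamma_k}\ge\frac12\int_{-\infty}^{\infty}\bigl|G_{ik}(s)\,\partial_sG_{kj}(t-s)-G_{kj}(t-s)\,\partial_sG_{ik}(s)\bigr|\,ds .
\label{eq:W}
\end{equation}
Throughout this subsection, we abbreviate $g=G_{ik}$, $A=G_{ii}$, $B=G_{kk}$ and $C=C_{ik}$.

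\begin{lemma}\label{lem:one}
For all sites $i,k$ and all $\omega\ge0$,
\begin{equation}
-\frac{\partial\ln\hat G_{ii}(\omega)}{\partial\ln\Gamma_k}\ge C_{ik}^2-\omega\hat G_{ii}(\omega).
\label{eq:lem1}
\end{equation}
\end{lemma}

\emph{Proof.} Set $j=i$ and $t>0$ in Eq.~\eqref{eq:W}. Keep only the range $0<s<t$ and drop the absolute value. The two terms then contribute equally, so
\[
-\Gamma_k\frac{\partial A(t)}{\partial\Gamma_k}\ge-\int_0^tg'(s)\,g(t-s)\,ds .
\]
The Laplace transform of the right-hand side is $\hat g\,(C-\omega\hat g)$, and $C-\omega\hat g\ge0$ by (c). Inserting $\sigma_i(0)^2=1$ or $\sigma_k(0)^2=1$ and using (a), we find $g(t)\ge CA(t)$ and $A(t)\ge Cg(t)$. Therefore
\[
\hat g\,(C-\omega\hat g)\ge C\hat A\,(C-\omega\hat g)\ge\hat A\,(C^2-\omega\hat A).\qquad\square
\]

As a check, an isolated spin has $\hat G_{ii}=1/(\omega+2\Gamma_i)$, and Eq.~\eqref{eq:lem1} with $k=i$ is then an equality.

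Lemma~\ref{lem:one} is effective only for strongly correlated spins, so we need a way to strengthen a weak correlation. Lowering $\Gamma_k$ alone may fail, because spin $k$ can already be slower than spin $i$. The next lemma shows that in this case lowering $\Gamma_i$ succeeds.

\begin{lemma}\label{lem:two}
Let $i\ne k$, $K\ge6$ and $0<\lambda\le1$. Replace $\Gamma_i$ by $\lambda^K\Gamma_i$ and $\Gamma_k$ by $\lambda\Gamma_k$. The new correlation satisfies
\begin{equation}
C_{ik}^{\rm new}\ge\min\bigl\{1/K,\ \lambda^{-(1-3/K)}C_{ik}\bigr\}.
\end{equation}
\end{lemma}

\emph{Proof.} We may assume $C>0$. Define $\kappa_l=-\partial\ln C/\partial\ln\Gamma_l$ for $l=i,k$. By (c), $-g'(s)\,ds/C$ is a probability measure on $s>0$. We denote averages over it by a bar. Under this measure, $v=g(s)/C$ is uniformly distributed on $[0,1]$.

Equation~\eqref{eq:W} with $j=k$ and $t=0$ gives
\[
C\kappa_k\ge\int_0^\infty(g'B-gB')\,ds=C+2\int_0^\infty g'B\,ds .
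\]
The same argument applies with $i$ and $k$ exchanged. Since $\overline v=1/2$, the two bounds read
\begin{equation}
\kappa_k\ge1-2\overline B,\qquad \kappa_i\ge1-2\overline A=2\,\overline{(v-A)} .
\label{eq:kappa}
\end{equation}

Next, apply Eq.~\eqref{eq:dup2} to the points $1=(k,0)$, $2=(i,s)$, $3=(i,0)$ and $4=(k,s)$. This yields
\[
g\,(1+\langle\sigma_1\sigma_2\sigma_3\sigma_4\rangle)\ge C(A+B).
\]
By (b) and (c), the four-point function is at most $AB+2C^2$. Hence $v(1+AB+2C^2)\ge A+B$. Using $A\le1$, we get
\[
v-A\ge B(1-v)-2vC^2 .
\]
Insert this into Eq.~\eqref{eq:kappa} and use $0\le B\le1$:
\begin{align*}
K\kappa_i+\kappa_k&\ge1-2KC^2-2\,\overline{B\,\{1-K(1-v)\}}\\
&\ge1-2KC^2-2\int_0^{1/K}(1-Kr)\,dr=1-2KC^2-\frac1K .
\end{align*}
The left-hand side is the derivative of $\ln C$ with respect to $\ln(1/\lambda)$. It is thus at least $1-3/K$ as long as $C\le1/K$. Once $C$ reaches $1/K$, it cannot decrease again, by (a). Integration gives the claim. $\square$

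\subsection{McCoy-Wu model}

Lemma~\ref{lem:one} already gives a bound that needs no randomness in the fields.

\begin{theorem}\label{th:quad}
For any sample, multiply all fields by $e^{-\delta}$ with $\delta\ge0$. For every site $i$, the new gap satisfies
\begin{equation}
\Delta^{\rm new}\le2\Gamma_i\exp\Bigl(-\delta\sum_kC_{ik}^2\Bigr),
\end{equation}
where $\Gamma_i$ and $C_{ik}$ refer to the original fields.
\end{theorem}

\emph{Proof.} By Eq.~\eqref{eq:sandwich}, $\hat G_{ii}(0)\ge1/(2\Gamma_i)$ initially and $\hat G_{ii}(0)\le1/\Delta^{\rm new}$ finally. Sum Eq.~\eqref{eq:lem1} over $k$ at $\omega=0$ and integrate along the rescaling. By (a), no $C_{ik}$ decreases on the way. $\square$

Suppose that a sample has $\max_i\sum_kC_{ik}^2\ge L^{d_2}$ at a distance of order $L^{-1/\nu}$ above $\Gamma_c$, with $d_2>1/\nu$. Then the same sample has $\ln(1/\Delta)\gtrsim L^{d_2-1/\nu}$ at $\Gamma_c$. In the IRFP picture the spins of a cluster have correlations of order one, so that $d_2=d_f$. At a conventional fixed point, $d_2$ could be much smaller. Theorem~\ref{th:quad} therefore does not decide the dynamics of the McCoy-Wu model.

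\subsection{Random transverse-field model}

The RTFIF contains arbitrarily weak fields, and these allow us to replace $\sum_kC_{ik}^2$ by the moment itself. A spin with correlation $c$ becomes strongly correlated if its field is weaker by a factor of about $c$. This happens with a probability proportional to $c$. We realize the idea by sprinkling, a technique from percolation theory~\cite{accfr}.

\begin{theorem}\label{th:main}
Consider the RTFIF on any graph with $N$ sites. Let $K\ge6$, $0<\delta\le1$ and $2\le M\le N$. Define $\eta=3/(K-3)$ and
\begin{equation}
w=\frac{\delta\,M\,N^{-\eta}}{8eK^2(1+2\ln N)},\qquad t=\frac{e^{w}}{4K^2\Gamma}.
\end{equation}
Then there is a site $i$ such that
\begin{equation}
P_\Gamma\Bigl(G_{ii}(t)\ge\frac1{4K^2}\Bigr)\ \ge\ \frac12\,N^{-2K-1}\,P_{e^\delta\Gamma}(\mu\ge M).
\label{eq:thmain}
\end{equation}
\end{theorem}

\emph{Proof.} Write $\Gamma'=e^\delta\Gamma$. By the union bound, some site $i$ has $P_{\Gamma'}(\mu_i\ge M)\ge P_{\Gamma'}(\mu\ge M)/N$. We fix this site.

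\emph{Step 1: sprinkling.} Draw a sample from $P_{\Gamma'}$ and call its fields $\Gamma_k'$. Set
\[
\rho=N^{-2K},\qquad r_0=\frac1{eN^2},\qquad p=\frac{\delta}{\ln(1/r_0)}=\frac{\delta}{1+2\ln N}.
\]
For each $k\ne i$, draw a multiplier $\lambda_k$, independently of everything else. With probability $1-p$ it equals $1$. Otherwise it equals $\max(r_0,V_k)$, where $V_k$ is uniform on $[0,1]$. The \emph{sprinkled sample} has the same couplings, the field $\rho\Gamma_i'$ at $i$, and the fields $\lambda_k\Gamma_k'$ elsewhere.

The mean of $1/\lambda_k$ is $1+p\ln(1/r_0)=1+\delta\le e^\delta$. It follows that
\[
{\rm Prob}(\lambda_k\Gamma_k'\le y)\le ye^\delta/\Gamma'=y/\Gamma .
\]
Thus $\lambda_k\Gamma_k'$ stochastically dominates a uniform variable on $[0,\Gamma]$. The field $\rho\Gamma_i'$ is distributed as $\Gamma_i$ under $P_\Gamma$ conditioned on $\Gamma_i\le\rho\Gamma'$, and that event has probability $\rho e^\delta\ge\rho$. All these fields are independent, and $G_{ii}(t)$ is nonincreasing in each of them. Consequently,
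\begin{equation}
P_\Gamma\Bigl(G_{ii}(t)\ge\frac1{4K^2}\Bigr)\ge\rho\ {\rm Prob}\Bigl(G_{ii}^{\rm spr}(t)\ge\frac1{4K^2}\Bigr).
\label{eq:spr}
\end{equation}

\emph{Step 2: selected sites.} Fix a sample with $\mu_i\ge M$, and let $c_k$ be the value of $C_{ik}$ before sprinkling. The sites $k\ne i$ with $c_k\ge M/(2N)$ contribute at least $M/2$ to $\mu_i$, and each of them has $c_k\ge1/N$. Call such a site \emph{selected} if $\lambda_k\le c_k^{1+\eta}/e$.

Since $\eta\le1$, this threshold lies in $[r_0,1/e]$. The sites are therefore selected independently, with probabilities $p\,c_k^{1+\eta}/e$. The number $n$ of selected sites has mean
\[
\bar n\ge\frac pe\,\frac M2\,N^{-\eta}=4K^2w .
\]
Its variance is at most $\bar n$. If $w>1$, Chebyshev's inequality gives $n\ge2K^2w$ with probability at least $1-4/\bar n>1/2$.

\emph{Step 3: lowering the fields.} Put $\omega=\Gamma e^{-w}$ and $\phi=\omega\hat G_{ii}(\omega)$. We pass from the original sample to the sprinkled one in three stages. Each stage only lowers fields, so $\phi$ and the $C_{ik}$ never decrease.

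First, multiply $\Gamma_i'$ by $\rho$, and multiply each selected $\Gamma_k'$ by $c_k^{1+\eta}$. We have $c_k^{(1+\eta)K}\ge\rho$ and $(1+\eta)(1-3/K)=1$. Lemma~\ref{lem:two} with $\lambda=c_k^{1+\eta}$, together with (a), then gives $C_{ik}\ge1/K$ for every selected $k$. Moreover, Eq.~\eqref{eq:sandwich} and $2\rho\Gamma'\le\Gamma/e$ give
\begin{equation}
\phi\ge\frac{\omega}{\omega+\Gamma/e}\ge\frac{e^{-w}}2 .
\label{eq:start}
\end{equation}

Second, divide each selected field by a further factor $e$. Third, lower the fields to their sprinkled values. The definition of a selected site ensures that this last stage raises no field.

We claim that $\phi\ge1/(2K^2)$ at the end, provided that $w\le1$ or $n\ge2K^2w$. For $w\le1$ this follows from Eq.~\eqref{eq:start}. In the other case, suppose that the claim fails. Then $\phi<1/(2K^2)$ throughout the second stage. By Lemma~\ref{lem:one}, each selected site increases $\ln\phi$ by at least $1/(2K^2)$. The total increase is at least $w$, so Eq.~\eqref{eq:start} gives $\phi\ge1/2$, a contradiction.

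Finally, $G_{ii}$ is nonincreasing and at most one, so $\phi\le\omega t+G_{ii}(t)$. Since $\omega t=1/(4K^2)$, we obtain $G_{ii}^{\rm spr}(t)\ge1/(4K^2)$. Given $\mu_i\ge M$, this holds with probability at least $1/2$. Equation~\eqref{eq:spr} and the choice of $i$ now give Eq.~\eqref{eq:thmain}. $\square$

We now turn to the critical point. Take a $d$-dimensional box of side $L$ with open boundaries. Our only assumption concerns equal-time correlations.

\medskip
\noindent\textbf{Static scaling hypothesis (S).} \emph{There is a constant $c>0$ with the following property. For every $\varepsilon>0$ there is a finite $q$ such that, for all large $L$,}
\begin{equation}
P_\Gamma\bigl(\mu\ge L^{d_f-\varepsilon}\bigr)\ge L^{-q}\qquad\text{at }\ \Gamma=\Gamma_c\exp(cL^{-1/\nu}).
\label{eq:S}
\end{equation}

With $d_f=d-\beta/\nu$, this is the usual statement that a spanning cluster carries the moment $L^{d-\beta/\nu}$ throughout the critical window. We require it only in a polynomially small fraction of samples.

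Both scaling scenarios lead one to expect (S). In the SDRG, $\mu$ is the moment of the largest cluster~\cite{motrunich}. At a conventional fixed point, one expects $C_{ik}\approx m_im_k$ at long distances, with $\sum_km_k\sim L^{d-\beta/\nu}$. A site with an anomalously weak field then has $m_i$ of order one, at a polynomial cost in probability. These remarks motivate (S) and are not used below.

\begin{theorem}\label{th:scaling}
Assume (S) with $\psi_0=d_f-1/\nu>0$, and fix any $0<a<\psi_0$. There are finite positive constants $q_1$, $q_2$ and $r$ such that the following statements hold.

(i) For all large $L$ and all $\Gamma\le\Gamma_c\exp(cL^{-1/\nu}/2)$,
\[
P_\Gamma\bigl(\Delta\le e^{-L^a}\bigr)\ge L^{-q_1}.
\]

(ii) For the same $L$ and $\Gamma$, any box of side $R\ge L^r$ has $\Delta\le e^{-L^a}$ with probability at least $1-e^{-L}$.

(iii) At $\Gamma_c$, almost surely, the gap of the box of side $R$ is at most $\exp(-\lfloor R^{1/r}\rfloor^a)$ for all large $R$. In particular, $z=\infty$.

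(iv) At $\Gamma_c$, the infinite lattice has $[G_{ii}(t)]\ge(\ln t)^{-q_2}$ for all large $t$.
\end{theorem}

\emph{Proof.} Choose $a_1\in(a,\psi_0)$. Then choose $\varepsilon$ small and $K$ large, so that $\psi_0-\varepsilon-d\eta>a_1$. Apply Theorem~\ref{th:main} at $\Gamma=\Gamma_c\exp(cL^{-1/\nu}/2)$ with
\[
N=L^d,\qquad M=L^{d_f-\varepsilon},\qquad \delta=cL^{-1/\nu}/2 .
\]
For large $L$, the time $t$ in that theorem exceeds $t_L\equiv\exp(L^{a_1})$. Hence, with $q_1=q+d(2K+1)+1$, some site $i$ satisfies
\begin{equation}
P_\Gamma\Bigl(G_{ii}(t_L)\ge\frac1{4K^2}\Bigr)\ge L^{-q_1}.
\label{eq:plateau}
\end{equation}
By (a), this remains true for smaller $\Gamma$. On this event, Eq.~\eqref{eq:sandwich} gives $\Delta\le\ln(4K^2)/t_L\le e^{-L^a}$, which proves (i).

Let $r=2+\lceil q_1/d\rceil$. A box of side $R\ge L^r$ contains at least $L^{q_1+1}$ disjoint boxes of side $L$, and their disorder variables are independent. The probability that none of them realizes the event in Eq.~\eqref{eq:plateau} is at most $e^{-L}$. Restoring the remaining bonds can only increase $G_{ii}$, so (ii) follows from Eq.~\eqref{eq:sandwich}.

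Statement (iii) follows from (ii) with $L=\lfloor R^{1/r}\rfloor$ and the Borel-Cantelli lemma.

For (iv), the infinite-volume $G_{ii}(t)$ is the increasing limit over open boxes, and its average does not depend on $i$. Equation~\eqref{eq:plateau} thus gives $[G_{ii}(t)]\ge L^{-q_1}/(4K^2)$ for $t\le t_L$. Take $L=\lceil(\ln t)^{1/a_1}\rceil$. $\square$

Statement (iii) excludes conventional scaling and gives a stretched exponential, although its exponent $a/r$ is not optimal. The full exponent $\psi_0$ appears in (i) and (ii). To read it off, take $L$ of the order of the correlation length $\xi\sim(\Gamma-\Gamma_c)^{-\nu}$. By (ii), a typical sample whose size is a fixed power of $\xi$ has
\begin{equation}
\ln(1/\Delta)\ge\xi^{\psi_0-o(1)}.
\end{equation}
The activated law $\ln(1/\Delta)\sim\xi^\psi$, with factors of $\ln\xi$ ignored, therefore requires $\psi\ge\psi_0$. This is the meaning of Eq.~\eqref{eq:main}.

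The proof of (i) also works with periodic boundaries, if (S) is assumed there. The larger boxes in (ii) and (iii) may have either boundary condition.

\section{Discussion and Summary}

We have shown that a large equal-time moment in the RTFIF implies an exponentially long relaxation time at a slightly weaker field. Theorems~\ref{th:quad} and~\ref{th:main} hold for the exact Hamiltonian on every finite graph. They use neither decimation rules nor any assumption about the fixed point. Combined with static scaling, they yield $\psi\ge d-(1+\beta)/\nu$.

This answers the question left open in Ref.~\onlinecite{choi}, to the accuracy of the static exponents reported there. A finite $z$ requires $2\nu\le1+\beta$ in two dimensions. The measured $\beta/\nu=0.93(11)$ and $\nu=1.6(3)$ give instead $\psi_0=0.45(16)$. The conventional fit $z=3.3(3)$ thus cannot be the asymptotic behavior if those static exponents are. The activated fit $\psi=0.50(3)$ is consistent with the bound.

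The more precise SDRG exponents give $\psi_0=0.21(2)$, although they are not independent evidence for an IRFP. The argument never uses the value of $\Gamma_c$, on which the methods disagree.

The result has three limitations. First, it is not an unconditional proof of activated scaling. Hypothesis (S), including the identification $d_f=d-\beta/\nu$, and the inequality $d_f>1/\nu$ are inputs supported by scaling theory and by the published numerics. Second, Theorem~\ref{th:main} needs arbitrarily weak fields, so the dynamics of the McCoy-Wu model remains open. Third, the bound is not expected to be sharp, as the one-dimensional row of Table~\ref{tab:exp} shows. It counts the spins that carry the moment, but not the fast spins that mediate couplings between them. Including those would be a step toward the equality conjectured in Ref.~\onlinecite{ksj}.

On the practical side, $\mu$ is an equal-time observable. A measurement of its growth within the critical window would test (S) directly and bound $\psi$ without a fit to any dynamic scaling form.

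\end{document}
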